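\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\AEm}{\textnormal{\AE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\cM}{\mathbf{M}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\curr}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\LIP}{LIP}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\qc}{qc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
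\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Metric $1$-currents: variational proofs]{Metric $1$-currents: variational proofs of the approximation by normal currents and of the representation by fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the $1$-dimensional flat chain conjecture in complete quasiconvex metric spaces, a theorem of Bate, Caputo, Tak\'a\v{c}, Valentine and Wald. The approximating normal currents are obtained from the first-order condition of a maximisation problem on a compact set of Lipschitz functions. No duality theorem is used, not even that of Hahn--Banach.

We also give short proofs of their isomorphism theorem, with the optimal constants, and of their representation of metric $1$-currents by curve fragments. These use neither polyhedral approximation nor the decomposition theorems of Smirnov and Paolini--Stepanov.
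\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ambrosio and Kirchheim \cite{AK} carried the theory of currents over to metric spaces by letting tuples of Lipschitz functions play the role of differential forms. They asked whether, in $\R^n$, their $k$-currents are the classical flat chains of finite mass. This is the flat chain conjecture. It was proved by Schioppa for $k=1$ \cite{Sch} and by De Philippis and Rindler for $k=n$ \cite{DR}. Counterexamples for $2\le k<n$ have recently been given by Alberti, Bellettini, Marchese and Tak\'a\v{c} \cite{ABMT}.

In a metric space, the corresponding question is whether normal currents are dense among metric currents. For $k=1$, Schioppa answered it in quasiconvex spaces satisfying a finite dimensionality condition. Bate, Caputo, Tak\'a\v{c}, Valentine and Wald \cite{BCTVW} removed that condition, as did Arroyo-Rabasa and Bouchitt\'e \cite{AB} independently; the latter also characterise the separable spaces in which density holds. The purpose of this paper is to give simpler proofs of the results of \cite{BCTVW}.

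\subsection{The flat chain conjecture}

The main theorem is the following. Notation is recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{cf.\ \cite{BCTVW}}]\label{thm:main}
Let $(\X,\sfd)$ be complete and quasiconvex. If $T\in\cM_1(\X)$ and $\|T\|$ is inner regular by compact sets, then $\Mass(T-N_k)\to0$ for some sequence of normal $1$-currents $N_k$.
\end{theorem}

\textbf{A note on earlier proofs.}
The arguments of \cite{BCTVW} and \cite{AB}, and the later one-page proof in $\R^n$ by Bouafia and De Pauw \cite{BDP}, rest on the fact that $\partial T$ belongs to the Arens--Eells space $\AEm(\X)$. This fact comes from Banach space theory: one identifies $\AEm(\X)$ with a predual of the Lipschitz functions, and passes from sequential to full weak$^*$ continuity by the Kre\u{\i}n--\v{S}mulian (or Banach--Dieudonn\'e) theorem. The proofs in \cite{BCTVW,BDP} then apply the closed range theorem. In \cite{BCTVW} the current must also first be moved to a separable quasiconvex subspace.

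We replace all of this by one computation. Maximise $\partial T(u)$ among $2$-Lipschitz functions $u$, with a large quadratic penalty whenever one of finitely many difference quotients of $u$ exceeds $1$. The derivative of the penalty at a maximiser is a finite sum $m=\sum_i a_i(\delta_{y_i}-\delta_{x_i})$, and the first-order condition gives
\[
\sum_i a_i\sfd(x_i,y_i)+2\|\partial T-m\|\le\|\partial T\|+\varepsilon .
\]
Because of the factor $2$, iterating this inequality expands $\partial T$ in a series of dipoles of finite total length. We join the two points of each dipole by a curve and subtract a tail of the resulting series from $T$. The complete proof consists of Lemma~\ref{lem:restrict} and Section~\ref{sec:mainproof}.

The existence of such a series also follows from $\partial T\in\AEm(\X)$, and filling dipoles by curves is an idea already present in \cite{AB,BCTVW}. Our contribution is the direct construction of the series from the axioms of a current. Producing multipliers from a penalty is classical in finite dimensions \cite{McS}, and is akin to the $p$-Laplace approximation in optimal transport \cite{EG}.

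The computation loses nothing in the constants, so it also leads to the next result. Here $\qc(\X)$ is the infimum of the $L$ for which $\X$ is $L$-quasiconvex.

\begin{theorem}[{Isomorphism theorem, cf.\ \cite{BCTVW}}]\label{thm:iso}
Let $\X$ be complete and separable, with at least two points. The map $\partial\colon\cM_1(\X)/\ker(\partial)\to\AEm(\X)$ is an isomorphism exactly when $\X$ is quasiconvex, and then $\|\partial\|=1$ and $\|\partial^{-1}\|=\qc(\X)$. That is,
\[
\|\partial T\|_{\AEm(\X)}\le\|[T]\|\le\qc(\X)\,\|\partial T\|_{\AEm(\X)},\qquad T\in\cM_1(\X),
\]
and neither constant can be improved.\footnote{The two operator norms are those established in \cite{BCTVW}. In the displayed inequality of the August 2025 version of that paper, $\|[T]\|$ and $\|\partial T\|_{\AEm(\X)}$ are interchanged.}
\end{theorem}

\subsection{Representation results}

Smirnov \cite{Smi} decomposed normal $1$-currents in $\R^n$ into curves, and Paolini and Stepanov \cite{PS1,PS2} did so in metric spaces. For currents which are not normal, curves have to be replaced by curve fragments, as in \cite{Sch}. The general statement is the following; a version with $SBV$ curves is in \cite{AB}.

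\begin{theorem}[{Representation theorem, cf.\ \cite{BCTVW}}]\label{thm:rep}
Let $\X$ be complete and separable. For every $T\in\cM_1(\X)$ there is a finite Borel measure $\eta$ on the space $\Gamma(\X)$ of curve fragments with
\[
T=\int\curr{\gamma}\,\d\eta(\gamma),\qquad \Mass(T)=\int\Mass(\curr{\gamma})\,\d\eta(\gamma),
\]
and $\Mass(\curr{\gamma})=\ell(\gamma)=\Leb(\dom\gamma)$ for $\eta$-a.e.\ $\gamma$.
\end{theorem}

\subsection{Main ideas for the representation theorem}

The proof in \cite{BCTVW} develops homotopy formulas and a polyhedral approximation theorem in Banach spaces, uses them to complete $T$ to a cycle in the manner of Alberti--Marchese \cite{AM}, and then invokes \cite{PS2}. We keep the idea of closing up $T$ in an extra dimension, which goes back to \cite{Smi}. With the dipole series this takes one line. We then construct the measure on curves directly, by one application of the Hahn--Banach theorem. The inequality needed for this is proved by testing the cycle against the value function of an optimisation problem over curves. That device is borrowed from Aubry--Mather theory \cite{Man}; see \cite{Ban,Ber} for the links between that theory, closed currents and superposition.

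\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and lists the facts about currents that we use. Theorems~\ref{thm:main} and~\ref{thm:iso} are proved in Section~\ref{sec:flat}, and Theorem~\ref{thm:rep} in Section~\ref{sec:rep}. Two measurability checks for the latter are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

We write $\Lip(\X)$ for the real Lipschitz functions on $\X$, $\Lip_b(\X)$ for the bounded ones, and $\LIP(\pi)$ for the Lipschitz constant of $\pi$. By McShane's formula, a real Lipschitz function on a subset extends to $\X$ with the same constant. The space $\X$ is \emph{$L$-quasiconvex} if any $x,y\in\X$ are joined by a curve $\gamma$ of length $\ell(\gamma)\le L\sfd(x,y)$. Curves are always given Lipschitz parametrisations.

A \emph{curve fragment} is a $1$-Lipschitz map $\gamma$ from a non-empty compact set $\dom\gamma\subset[0,1]$ to $\X$. Its length $\ell(\gamma)$ is the integral of its metric speed, so $\ell(\gamma)\le\Leb(\dom\gamma)$. The set $\Gamma(\X)$ of fragments is metrised by the Hausdorff distance between graphs.

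\subsection{Functionals on Lipschitz functions}

Let $S$ be a metric space. For a linear map $\varphi\colon\Lip(S)\to\R$, put
\[
\|\varphi\|:=\sup\{\varphi(\pi):\LIP(\pi)\le1\}.
\]
Let $\cA(S)$ be the vector space of those $\varphi$ with $\|\varphi\|<\infty$ such that $\varphi(\pi_n)\to\varphi(\pi)$ whenever $\pi_n\to\pi$ pointwise and $\sup_n\LIP(\pi_n)<\infty$. Its elements vanish on constants, because their norm is finite. It contains the \emph{dipoles} $\delta_y-\delta_x$, which have norm $\sfd(x,y)$, and their finite linear combinations, the \emph{molecules}.

The \emph{Arens--Eells space} $\AEm(S)$ is the closure of the molecules among the functionals of finite norm; see \cite[Chapter 3]{Wea} for equivalent definitions. The continuity property above passes to norm limits, so $\AEm(S)\subset\cA(S)$. This space is needed only for Theorem~\ref{thm:iso}.

\subsection{Metric currents}

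Let $\X$ be complete. A \emph{metric $1$-current} is a bilinear map $T\colon\Lip_b(\X)\times\Lip(\X)\to\R$ with three properties.
\begin{itemize}
\item (Locality) $T(f,\pi)=0$ if $\pi$ is constant on a neighbourhood of $\{f\ne0\}$.
\item (Continuity) $T(f,\pi_n)\to T(f,\pi)$ if $\pi_n\to\pi$ pointwise and $\sup_n\LIP(\pi_n)<\infty$.
\item (Finite mass) There is a finite Borel measure $\mu$ with $|T(f,\pi)|\le\LIP(\pi)\int|f|\,\d\mu$ for all $f,\pi$.
\end{itemize}
The least such $\mu$ is $\|T\|$, and $\Mass(T):=\|T\|(\X)$. The \emph{boundary} is $\partial T(\pi):=T(1,\pi)$, so that $\|\partial T\|\le\Mass(T)$. The current is \emph{normal} if $\partial T$ acts on $\Lip_b(\X)$ as a finite signed measure. A curve or fragment $\gamma$ induces the current
\[
\curr{\gamma}(f,\pi):=\int_{\dom\gamma}f(\gamma_t)\,(\pi\circ\gamma)'_t\,\d t,\qquad\text{with }\Mass(\curr{\gamma})\le\ell(\gamma).
\]
For a curve from $x$ to $y$, $\partial\curr{\gamma}=\delta_y-\delta_x$.

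We use the following basic facts from \cite[Sections 2 and 3]{AK}. Metric $1$-currents form a Banach space $(\cM_1(\X),\Mass)$. Each $T$ extends to bounded Borel $f$ with the same mass bound, and $T|_f(h,\pi):=T(fh,\pi)$ is a current of mass at most $\int|f|\,\d\|T\|$; we write $T|_B$ when $f=\chi_B$. Finally, $T(f,\pi)=0$ as soon as $\pi$ is constant on $\{f\neq0\}$ \cite[Theorem 3.5]{AK}. Comparing $\pi$ with a McShane extension of $\pi|_B$, we obtain, for every Borel set $B$,
\begin{equation}\label{eq:local}
|T(f,\pi)|\le\LIP(\pi|_B)\int|f|\,\d\|T\|\qquad\text{if $f=0$ $\|T\|$-a.e.\ outside $B$.}
\end{equation}

The axioms say that $\partial T\in\cA(\X)$. The next lemma allows us to replace $\X$ by any set carrying $T$. For separable $\X$, the proof of Theorem~\ref{thm:main} does not need it.

\begin{lemma}\label{lem:restrict}
Let $T\in\cM_1(\X)$ and let $S\ne\varnothing$ be a Borel set with $\|T\|(\X\setminus S)=0$. Then $\partial T(\pi)$ depends only on $\pi|_S$, and defines an element of $\cA(S)$ of norm at most $\Mass(T)$.
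\end{lemma}

\begin{proof}
Everything but the continuity follows from \eqref{eq:local}. By linearity, it suffices to consider $1$-Lipschitz functions $\pi_n$ on $\X$ which tend to $0$ pointwise on $S$. With $\rho:=\dist(\cdot,S)$, we have $\limsup_n|\pi_n|\le\rho$ on $\X$. Hence the $4$-Lipschitz functions $v_n:=(\pi_n-\rho)^+-(-\pi_n-\rho)^+$ tend to $0$ on all of $\X$. They agree with $\pi_n$ on $S$, so $\partial T(\pi_n)=\partial T(v_n)\to0$.
\end{proof}

\section{The flat chain conjecture and the isomorphism theorem}\label{sec:flat}

\subsection{Approximation by normal currents}\label{sec:mainproof}

\begin{lemma}\label{lem:penalty}
Let $S$ be a separable metric space, $\varphi\in\cA(S)$ and $\varepsilon>0$. There is a molecule $m=\sum_{i=1}^na_i(\delta_{y_i}-\delta_{x_i})$, with $a_i\ge0$ and $x_i\ne y_i$, such that
\[
\sum_{i=1}^na_i\sfd(x_i,y_i)+2\|\varphi-m\|\le\|\varphi\|+\varepsilon.
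\]
\end{lemma}

\begin{proof}
If $S$ is a point, then $\varphi=0$ and we take the empty sum. Otherwise, let $\{(x_i,y_i)\}_{i\ge1}$ be dense in the set of ordered pairs of distinct points of $S$, and put $\Delta_i:=(\delta_{y_i}-\delta_{x_i})/\sfd(x_i,y_i)$. The set $\cU$ of $2$-Lipschitz functions on $S$ vanishing at $x_1$ is convex. By a diagonal argument, it is sequentially compact for pointwise convergence. Therefore
\[
J_n(u):=\varphi(u)-\frac n2\sum_{i=1}^n\big((\Delta_iu-1)^+\big)^2
\]
attains its maximum over $\cU$ at some $u_n$.

The derivative of $J_n$ at $u_n$ is $\varphi-m$, where
\[
m:=\sum_{i=1}^nb_i\Delta_i,\qquad b_i:=n(\Delta_iu_n-1)^+.
\]
Differentiating along the segment from $u_n$ to $v\in\cU$ gives $(\varphi-m)(v)\le(\varphi-m)(u_n)$. We take the supremum over $v$. Since $b_i>0$ only when $\Delta_iu_n>1$, we get
\begin{equation}\label{eq:EL}
2\|\varphi-m\|\le\varphi(u_n)-\sum_{i=1}^nb_i\Delta_iu_n\le\varphi(u_n)-\sum_{i=1}^nb_i.
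\end{equation}

It remains to choose $n$. Along a subsequence, $u_n\to u\in\cU$ pointwise. From $J_n(u_n)\ge J_n(0)=0$ we have $((\Delta_iu_n-1)^+)^2\le4\|\varphi\|/n$ for $i\le n$. Thus $\Delta_iu\le1$ for all $i$, and $u$ is $1$-Lipschitz. Along the subsequence, then, $\varphi(u_n)\to\varphi(u)\le\|\varphi\|$. For an $n$ with $\varphi(u_n)\le\|\varphi\|+\varepsilon$, inequality \eqref{eq:EL} is the claim, with $a_i:=b_i/\sfd(x_i,y_i)$.
\end{proof}

\begin{proposition}\label{prop:dipoles}
Let $S$ be a separable metric space, $\varphi\in\cA(S)$ and $\varepsilon>0$. There are at most countably many $a_i\ge0$ and $x_i\ne y_i$ in $S$ with
\begin{equation}\label{eq:dipoles}
\varphi=\sum_ia_i(\delta_{y_i}-\delta_{x_i}),\qquad\sum_ia_i\sfd(x_i,y_i)\le\|\varphi\|+\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
Put $\varphi_0:=\varphi$ and $\varphi_k:=\varphi_{k-1}-m_k$, where $m_k$ is given by Lemma~\ref{lem:penalty} for $\varphi_{k-1}$ and $2^{-k}\varepsilon$. If $c_k$ denotes the sum $\sum a_i\sfd(x_i,y_i)$ belonging to $m_k$, then $c_k+2\|\varphi_k\|\le\|\varphi_{k-1}\|+2^{-k}\varepsilon$. Adding these inequalities gives
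\[
\sum_{k=1}^nc_k+\sum_{k=1}^n\|\varphi_k\|\le\|\varphi\|+\varepsilon\qquad\text{for every }n.
\]
Hence $\|\varphi_k\|\to0$, and $\varphi=\sum_km_k$ is the required series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\X$ be $L$-quasiconvex. The measure $\|T\|$ is concentrated on a $\sigma$-compact, hence separable, set $S$. By Lemma~\ref{lem:restrict}, we can expand $\varphi=\partial T$ as in \eqref{eq:dipoles}. Join $x_i$ to $y_i$ by a curve $\gamma_i$ in $\X$ with $\ell(\gamma_i)\le L\sfd(x_i,y_i)$. Then $\sum_ia_i\Mass(\curr{\gamma_i})<\infty$, so
\[
N_k:=T-\sum_{i>k}a_i\curr{\gamma_i}
\]
is a metric current and $\Mass(T-N_k)\to0$. Its boundary is the finite sum $\sum_{i\le k}a_i(\delta_{y_i}-\delta_{x_i})$, so $N_k$ is normal.
\end{proof}

\subsection{The isomorphism theorem and quasiconvexity}

To see that quasiconvexity is necessary in Theorem~\ref{thm:iso}, we must extract a curve from a current. In \cite{BCTVW} this is done by means of \cite{PS1}. We test the current against a weighted distance function instead. The choice of weights, which makes up for the lack of local compactness, is adapted from Eriksson-Bique \cite{EB}.

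\begin{lemma}\label{lem:curve}
Let $\X$ be complete and separable, and let $T\in\cM_1(\X)$ satisfy $\partial T=\delta_y-\delta_x$ and $\Mass(T)<L$. Then $x$ and $y$ are joined in $\X$ by a curve of length at most $L$.
\end{lemma}

\begin{proof}
Embed $\X$ isometrically as a closed subset of a Banach space $\B$. Since $\|T\|$ is tight, there are compact sets $x\in K_1\subset K_2\subset\dots\subset\X$ with $\Mass(T)+\sum_n\|T\|(\X\setminus K_n)<L$. On $\B$, define
\[
h_n:=\min\{1,\dist(\cdot,K_n)\},\qquad g_k:=1+\sum_{n=1}^kh_n,\qquad u_k(p):=\inf_\theta\int_\theta g_k\,\d s,
\]
where $\theta$ ranges over the curves in $\B$ from $x$ to $p$. Appending segments to $\theta$ shows that $u_k$ is Lipschitz, and that $\LIP(u_k|_B)\le\inf_Bg_k+k\delta$ if $\diam B\le\delta$. Sum \eqref{eq:local} over a countable Borel partition of $\X$ into such sets and let $\delta\to0$. This gives
\[
u_k(y)=\partial T(u_k)\le\int g_k\,\d\|T\|<L.
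\]
So there are curves $\theta_k$ from $x$ to $y$ with $\int_{\theta_k}g_k\,\d s<L$. As $g_k\ge1$, we may take them $L$-Lipschitz on $[0,1]$.

Let $k\ge n>2L$, and suppose $h_n=r$ at some point of $\theta_k$. Since $h_n$ is $1$-Lipschitz and $h_n(x)=0$, we have $\int_{\theta_k}h_n\,\d s\ge r^2/2$. As $g_k\ge nh_n$, this forces $r<\sqrt{2L/n}<1$. Thus all $\theta_k$ with $k\ge n$ stay within $\sqrt{2L/n}$ of the compact set $K_n$. It follows that the union of the images of all the $\theta_k$ is totally bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges to an $L$-Lipschitz curve from $x$ to $y$. This curve stays within $\sqrt{2L/n}$ of $\X$ for all large $n$, so it lies in $\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Proposition~\ref{prop:dipoles}, $\cA(\X)=\AEm(\X)$. Hence $\partial$ maps $\cM_1(\X)/\ker(\partial)$ injectively into $\AEm(\X)$, with $\|\partial\|\le1$.

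Suppose $\X$ is $L$-quasiconvex. Expand $\varphi\in\AEm(\X)$ as in \eqref{eq:dipoles} and choose curves $\gamma_i$ as in the proof of Theorem~\ref{thm:main}. The current $\sum_ia_i\curr{\gamma_i}$ has boundary $\varphi$ and mass at most $L(\|\varphi\|+\varepsilon)$. So $\partial$ is an isomorphism and $\|\partial^{-1}\|\le\qc(\X)$.

Conversely, suppose $\partial$ is an isomorphism and let $L>\|\partial^{-1}\|$. For $x\ne y$, the dipole $\delta_y-\delta_x$ bounds a current of mass less than $L\sfd(x,y)$. By Lemma~\ref{lem:curve}, $\X$ is $L$-quasiconvex. Hence $\qc(\X)\le\|\partial^{-1}\|$.

Lastly, a quasiconvex $\X$ carries a current $T\ne0$, for instance that of a curve with distinct endpoints. For all $f,\pi$,
\[
|T(f,\pi)|=|\partial(T|_f)(\pi)|\le\|\partial\|\LIP(\pi)\int|f|\,\d\|T\|,
\]
and the minimality of $\|T\|$ gives $\|\partial\|\ge1$.
\end{proof}

\section{Representation by curve fragments}\label{sec:rep}

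We will use the following observation. Suppose $F_n\to F$ and $P_n\to P$ uniformly on $[0,1]$, with $F_n$ continuous and $\sup_n\LIP(P_n)<\infty$. Then $P_n'\to P'$ weakly$^*$ in $L^\infty$, and so
\begin{equation}\label{eq:conv}
\int_0^1F_nP_n'\,\d t\to\int_0^1FP'\,\d t.
\end{equation}

\begin{proposition}\label{prop:compact}
Let $T\in\cM_1(\X)$, with $\|T\|$ concentrated on a compact set $K$. There is a Borel measure $\eta$ on $\Gamma(K)$, of total mass at most $3\Mass(T)$, such that
\[
T(f,\pi)=\int\curr{\gamma}(f,\pi)\,\d\eta(\gamma),\qquad\Mass(T)=\int\Leb(\dom\gamma)\,\d\eta(\gamma)
\]
for all bounded Borel $f$ and all $\pi\in\Lip(\X)$.
\end{proposition}

\begin{proof}
We may assume $T\ne0$.

\textsc{Step 1} (Closing up the current).
Let $D:=\diam K$, let $Q_0$ be the set of $1$-Lipschitz functions $K\to[0,D]$, and put $Q:=Q_0\times[0,D]$. This is a compact convex subset of $C(K)\times\R$, which we equip with the maximum norm $|\cdot|$. We regard $K$ as a subset of $Q$ through the isometry $x\mapsto(\sfd(x,\cdot),0)$. By \eqref{eq:local}, $T(f,\pi)$ depends only on $f|_K$ and $\pi|_K$, so it makes sense for functions on $Q$.

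By Lemma~\ref{lem:restrict} and Proposition~\ref{prop:dipoles}, $\partial T=\sum_ia_i(\delta_{y_i}-\delta_{x_i})$ with $a_i\ge0$, $x_i,y_i\in K$, $d_i:=\sfd(x_i,y_i)>0$ and
\[
M:=\Mass(T)+\sum_ia_id_i\le3\Mass(T).
\]
Define $\sigma_i\colon[0,d_i]\to Q$ by
\[
\sigma_i(t):=y_i+\frac t{d_i}(x_i-y_i)+\big(0,\min\{t,d_i-t\}\big).
\]
This curve is $1$-Lipschitz, runs from $y_i$ to $x_i$, and meets $K$ only at its endpoints.

\textsc{Step 2} (An inequality for actions).
Consider a finite formal sum $\omega=\sum_kf_k\,\d\pi_k$ and a function $g$, where $f_k,\pi_k,g\in\Lip(Q)$. For a curve $\theta\colon[a,b]\to Q$, and for $T$, set
\[
A(\theta):=\sum_k\curr{\theta}(f_k,\pi_k)-\int_a^bg(\theta_t)\,\d t,\qquad A(T):=\sum_kT(f_k,\pi_k)-\int g\,\d\|T\|.
\]
Let $\cC$ be the compact space of $1$-Lipschitz curves $[0,1]\to Q$, with the uniform distance. By \eqref{eq:conv}, $A$ is continuous on $\cC$. We claim that
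\begin{equation}\label{eq:action}
A(T)+\sum_ia_iA(\sigma_i)\le M\max_\cC A.
\end{equation}
Adding a constant $s$ to $g$ lowers both sides by $sM$, so we may assume $\max_\cC A=0$. Constant curves then show that $g\ge0$.

Let $c:=\|g\|_\infty+\sum_k\|f_k\|_\infty\LIP(\pi_k)$. Every $1$-Lipschitz $\theta\colon[a,b]\to Q$ satisfies $|A(\theta)|\le c(b-a)$. Cutting $\theta$ into pieces of duration $1$ and one shorter piece, we also find $A(\theta)\le c$. So the value function
\[
u(q):=\sup\{A(\theta):\ a\le b,\ \theta\colon[a,b]\to Q\text{ is $1$-Lipschitz},\ \theta_b=q\}
\]
takes values in $[0,c]$. By concatenation,
\begin{equation}\label{eq:dpp}
A(\theta)\le u(q)-u(p)\qquad\text{for every $1$-Lipschitz curve $\theta$ from $p$ to $q$.}
\end{equation}
Applied to unit speed segments, \eqref{eq:dpp} shows that $u$ is $c$-Lipschitz. Applied to the $\sigma_i$, it gives
\[
\sum_ia_iA(\sigma_i)\le\sum_ia_i\big(u(x_i)-u(y_i)\big)=-T(1,u).
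\]
To obtain \eqref{eq:action}, it is therefore enough to prove $A(T)\le T(1,u)$.

Partition $K$ into finitely many non-empty Borel sets $B_j$ of diameter at most $\delta$. Pick $z_j\in B_j$ and put
\[
w_j:=\sum_kf_k(z_j)\pi_k,\qquad c':=\LIP(g)+\sum_k\LIP(f_k)\LIP(\pi_k).
\]
For $p,q\in B_j$, the unit speed segment $\theta$ from $p$ to $q$ stays within $\delta$ of $z_j$. Hence
\[
w_j(q)-w_j(p)-\big(g(z_j)+c'\delta\big)|p-q|\le A(\theta)\le u(q)-u(p).
\]
As $p$ and $q$ can be exchanged, $w_j-u$ is $(g(z_j)+c'\delta)$-Lipschitz on $B_j$. Applying \eqref{eq:local} to $T(\chi_{B_j},w_j-u)$ and summing over $j$, we get
\[
\sum_j\Big(T(\chi_{B_j},w_j)-g(z_j)\|T\|(B_j)\Big)\le T(1,u)+c'\delta\,\Mass(T).
\]
The left-hand side differs from $A(T)$ by at most $c'\delta\,\Mass(T)$. Letting $\delta\to0$ proves \eqref{eq:action}.

\textsc{Step 3} (A measure on curves).
Both $A|_\cC$ and the left-hand side of \eqref{eq:action} are linear in $(\omega,g)$. By \eqref{eq:action} for $\pm(\omega,g)$, the latter vanishes whenever the former does. It thus defines a linear functional on a subspace of $C(\cC)$, dominated by the sublinear functional $M\max_\cC$. The Hahn--Banach theorem extends it to $C(\cC)$ with the same bound. The bound forces the extension to be positive and to take the value $M$ at the constant $1$. By the Riesz theorem, it is a Borel measure $\eta'$ on $\cC$ of total mass $M$. Taking first $g=0$ and then $\omega=0$, we find
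\begin{align*}
T(f,\pi)+\sum_ia_i\curr{\sigma_i}(f,\pi)&=\int\curr{\theta}(f,\pi)\,\d\eta'(\theta),\\
\int g\,\d\|T\|+\sum_ia_i\int_0^{d_i}g(\sigma_i(t))\,\d t&=\int\!\!\int_0^1g(\theta_t)\,\d t\,\d\eta'(\theta)
\end{align*}
for $f,\pi,g\in\Lip(Q)$. For fixed $\pi$ these are identities between finite signed measures on $Q$, so they remain true for bounded Borel $f$ and $g$.

\textsc{Step 4} (Restriction to $K$).
Replace $f$ by $f\chi_K$ and $g$ by $\chi_K$. The terms containing $\sigma_i$ vanish, and so do the contributions of the curves $\theta$ which miss $K$. For the remaining curves, let $\Phi(\theta):=\theta|_{\theta^{-1}(K)}\in\Gamma(K)$. Integrating over these curves only, the identities become
\[
T(f,\pi)=\int\curr{\Phi(\theta)}(f,\pi)\,\d\eta'(\theta),\qquad\Mass(T)=\int\Leb(\dom\Phi(\theta))\,\d\eta'(\theta).
\]
Only $f|_K$ and $\pi|_K$ appear here, so by extension from $K$ to $Q$ the first identity holds for functions on $\X$ as well. By Lemma~\ref{lem:meas}, we may take $\eta:=\Phi_*\eta'$.
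\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Choose disjoint compact sets $K_n$ covering $\|T\|$-almost all of $\X$. Then $T=\sum_nT|_{K_n}$ and $\sum_n\Mass(T|_{K_n})\le\Mass(T)$. Let $\eta$ be the sum of the measures given by Proposition~\ref{prop:compact} for the currents $T|_{K_n}$. It is finite, it satisfies $T(f,\pi)=\int\curr{\gamma}(f,\pi)\,\d\eta$ for bounded Borel $f$ and Lipschitz $\pi$, and $\int\Leb(\dom\gamma)\,\d\eta\le\Mass(T)$.

By \cite[Proposition 2.7]{AK}, $\Mass(T)$ is the supremum of $\sum_j|T(\chi_{B_j},\pi_j)|$ over countable Borel partitions $\{B_j\}_j$ of $\X$ and $1$-Lipschitz functions $\pi_j$. Take a maximising sequence $\{(B_j^n,\pi_j^n)\}_j$ and put $h(\gamma):=\sup_n\sum_j|\curr{\gamma}(\chi_{B^n_j},\pi_j^n)|$. This function is Borel by Lemma~\ref{lem:meas}, and
\[
\Mass(T)\le\int h\,\d\eta,\qquad h(\gamma)\le\Mass(\curr{\gamma})\le\ell(\gamma)\le\Leb(\dom\gamma).
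\]
Hence these four functions of $\gamma$ agree outside an $\eta$-null Borel set, and each has integral $\Mass(T)$.
\end{proof}

\begin{remark}[Structure of $1$-currents in Banach spaces]
We did not need the extension of \cite{AM} to Banach spaces obtained in \cite{BCTVW,AB}, but it too follows from Proposition~\ref{prop:dipoles}. Let $C$ be a closed convex set with non-empty interior in a Banach space of dimension at least $2$. Let $0\ne T\in\cM_1(C)$ have inner regular mass, and let $\varepsilon>0$. Expand $\partial T$ with $x_i,y_i\in\supp T$ and $\lambda\sum_ia_i\sfd(x_i,y_i)\le(1+\varepsilon)\Mass(T)$ for some $\lambda>1$.

For each $i$, pick $w_i\in C$ off the line through $x_i$ and $y_i$. Consider the two-segment paths from $y_i$ to $x_i$ with corner $(1-s)\frac{x_i+y_i}2+sw_i$, where $0<s<1$. With their endpoints removed they are pairwise disjoint, so all but countably many are $\|T\|$-null. Choose a null one, $\sigma_i$, of length at most $\lambda\sfd(x_i,y_i)$, and let $B$ be the complement of the union of these open paths. Then $N:=T+\sum_ia_i\curr{\sigma_i}$ satisfies
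\[
\partial N=0,\qquad\Mass(N)\le(2+\varepsilon)\Mass(T),\qquad N|_B=T.
\]
If $\supp T$ lies in a closed affine hyperplane, we pick each $w_i$ outside it and can take $B=\supp T$.
\end{remark}

\appendix
\section{Measurability}\label{app}

\begin{lemma}\label{lem:meas}
\textup{(i)} For bounded Borel $f$ and Lipschitz $\pi$, the functions $\gamma\mapsto\curr{\gamma}(f,\pi)$ and $\gamma\mapsto\Leb(\dom\gamma)$ are Borel on $\Gamma(\X)$.

\textup{(ii)} The map $\Phi$ in the proof of Proposition~\ref{prop:compact} is Borel, and its domain is closed in $\cC$.
\end{lemma}

\begin{proof}
(i) By the monotone class theorem, we may assume $f\in\Lip_b(\X)$. The function
\[
\pi_\gamma(t):=\min_{s\in\dom\gamma}\big(\pi(\gamma_s)+\LIP(\pi)|t-s|\big)
\]
is a $\LIP(\pi)$-Lipschitz extension of $\pi\circ\gamma$ to $[0,1]$. It depends continuously, in the uniform norm, on the graph of $\gamma$. So do $f_\gamma$, defined in the same way, and $\psi^n_\gamma:=(1-n\dist(\cdot,\dom\gamma))^+$. By \eqref{eq:conv}, the integrals $\int_0^1\psi_\gamma^nf_\gamma\pi_\gamma'\,\d t$ and $\int_0^1\psi^n_\gamma\,\d t$ are continuous in $\gamma$. As $n\to\infty$, they converge to the two functions in the statement.

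(ii) The Borel $\sigma$-algebra of the space of non-empty compact subsets of $[0,1]\times K$ is generated by the families $\{G:G\cap Z\neq\varnothing\}$, with $Z\subset[0,1]\times K$ closed. The graph of $\Phi(\theta)$ meets such a $Z$ exactly when the graph of $\theta$ does. Since $Z$ is compact, this is a closed condition on $\theta\in\cC$. The choice $Z=[0,1]\times K$ gives the domain of $\Phi$.
\end{proof}

\end{document}
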